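\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cwait}{\mathtt{wait}}
\newcommand{\cmove}{\mathtt{move}}
\newcommand{\cstart}{\mathtt{start}}
\newcommand{\cread}{\mathtt{read}}
\newcommand{\ccheck}{\mathtt{check}}
\newcommand{\route}{\mathrm{route}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]

\title{Simulation of effective subshifts on grids with coprime meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
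Aubrun and Sablik, and independently Durand, Romashchenko and Shen, showed that
every effective subshift of dimension $d$ is a projective subaction of a sofic
subshift of dimension $d+1$. We give a short and self-contained proof for all
$d$. The configuration to be tested is copied along diagonal lines, and the
tests run on disjoint grids whose meshes in the $d+1$ directions are pairwise
coprime. By the Chinese remainder theorem each grid meets every diagonal, so it
sees the whole configuration. No letter has to be passed from one level of the
construction to another, and neither a fixed-point theorem nor a previously
known aperiodic tiling is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A subshift of dimension $d$ consists of the colourings of $\Z^d$, with colours
from a finite alphabet, that avoid a given list of patterns. It is of finite
type (an SFT) when the list can be taken finite, and effective when a Turing
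machine can enumerate the list. Two operations produce new subshifts from old
ones: a factor recolours configurations by a local rule, and a projective
subaction restricts them to a subgroup. Both preserve effectiveness, and one
may ask which effective subshifts they produce from SFTs.

In dimension one the factors of SFTs, called sofic subshifts, are described by
finite automata~\cite{LM}. In higher dimension an SFT can contain
computations~\cite{Ber,Rob}, and Hochman~\cite{Hoc} proved that the two
operations produce every effective subshift of dimension $d$ from an SFT of
dimension $d+2$. Aubrun and Sablik~\cite{AS} and, independently, Durand,
Romashchenko and Shen~\cite{DRSa} lowered $d+2$ to $d+1$. The purpose of this
article is to give a simpler proof of their result, stated below as
Theorem~\ref{thm.main}.

Both original proofs are written for $d=1$. They copy a sequence $x$ along the
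columns of the plane and test it with an infinite hierarchy of Turing machines.
A machine of high level occupies a sparse part of the plane, and the main
difficulty is to bring the letters of $x$ to it. In~\cite{AS} the hierarchy
comes from Mozes' theorem on substitutions~\cite{Moz}, and a second family of
machines relays addresses and answers between levels. In~\cite{DRSa} it comes
from a self-referential tile set with growing zoom factors, whose macro-tiles
receive letters from the level below. Both proofs need overlapping zones of
responsibility; see~\cite{DRSb} for a comparison. Callard, Guillon, Paviet
Salomon and Vanier~\cite{CGPV} recently turned the fixed-point method into a
general criterion for soficity in any dimension, with a correspondingly long
proof.

Our idea is to copy $x$ along the \emph{diagonals}. For $d=1$, the cell $(u,t)$
holds the letter $x(u-t)$, and level $n$ lives on a translate of
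$5^n\Z\times2^n\Z$. Distinct levels use disjoint rows and disjoint columns.
Since $5^n$ and $2^n$ are coprime, every letter of $x$ is already present on
every level. A single bit, which we call a probe, can travel upwards in the
grid of level $n$ and compare $x$ with a forbidden word, letter after letter.
Its itinerary does not depend on $x$, and is dictated by a Turing machine that
never reads $x$. The machine restarts with a period that is a power of $2$, so
by coprimality again the word is tested at every position. Thus there is no
exchange of data between levels, no zone of responsibility and no special
argument for degenerate configurations. In dimension $d$ one just uses $d$ odd
primes instead of one.

Several ingredients are borrowed. Computing on sparse rows and columns goes
back to Berger and Robinson~\cite{Ber,Rob}. Strips of bounded width in which a
clock restarts the computation come from Durand, Levin and Shen~\cite{DLS} and
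from~\cite{AS}, which is the closest earlier work. Levels arranged in arithmetic
progressions are used in~\cite{HM,BS}, and $p$-adic versions of Robinson's
tiling in~\cite{Mey}. Greenfeld and Tao~\cite{GT} force $p$-adic structures for
two different primes by constraints along lines. To our knowledge, the use of
coprime meshes to read the input is new. We force the grids directly, by four
rules, and no result of these papers is used in the proof.

Section~\ref{sec.subshifts} fixes the vocabulary and introduces a convenient
kind of rule. Section~\ref{sec.grids} builds the grids and runs a Turing
machine on them. Section~\ref{sec.main} adds the probes and proves the theorem.
The outcome of each step is recorded as a fact, with its proof.

\section{Subshifts and rules defining them}\label{sec.subshifts}

\subsection{Subshifts and operations}

Let $\A$ be a finite alphabet. A \emph{configuration} is a map $x:\Z^d\to\A$,
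and a \emph{pattern} is a map $f:S\to\A$ whose \emph{support} $S\subset\Z^d$ is
finite. The pattern \emph{appears} in $x$ at position $m$ if $x(m+s)=f(s)$ for
all $s\in S$. We write $e_1,\dots,e_d$ for the standard basis, $\one$ for the
vector $(1,\dots,1)$ and $|m|$ for the supremum norm.

\begin{definition}
The \emph{subshift} defined by a set $F$ of patterns is the set of
configurations in which no element of $F$ appears. It is an \emph{SFT} if $F$
can be chosen finite, and \emph{effective} if $F$ can be chosen recursively
enumerable.
\end{definition}

A \emph{factor} of a subshift is its image under a continuous map that commutes
with translations, and a factor of an SFT is \emph{sofic}. All the factor maps
that we construct are letter-to-letter. The \emph{projective subaction} of a
subshift on a subgroup is the set of restrictions of its configurations to that
subgroup.

We often use product alphabets, and call the components of a configuration its
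\emph{layers}. A \emph{local rule} forbids finitely many patterns. For example,
a local rule can force a layer to be constant in a given direction.

\subsection{Skipping rules}\label{sub.skip}

\begin{definition}
A \emph{skipping rule} on $\B^{\Z^d}$ is given by a basis vector $e$, a set
$M\subset\B$ and a relation $R\subset M\times M$. A configuration $y$ satisfies
it if $(y(z),y(z+ke))\in R$ whenever $k\geq1$, the letters $y(z)$ and $y(z+ke)$
are in $M$, and $y(z+je)\notin M$ for $0<j<k$.
\end{definition}

In other words, it constrains the letters that become neighbours on a line once
those outside $M$ are skipped. From now on a \emph{rule} is a local rule or a
skipping rule.

\begin{fact}\label{fact.skip}
The set of configurations satisfying finitely many given rules is the image of
an SFT under a letter-to-letter map.
\end{fact}

\begin{proof}
For each skipping rule add a layer $h$ with values in $M\cup\{\bot\}$, and
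replace the rule by the following local ones. If $y(z)\notin M$, then
$h(z+e)=h(z)$. If $y(z)\in M$, then $h(z+e)=y(z)$, and either $h(z)=\bot$ or
$(h(z),y(z))\in R$. These imply the skipping rule. Conversely, if $y$ satisfies
the skipping rule, let $h(z)$ be the last letter of $M$ before $z$ on its line,
or $\bot$ if there is none.
\end{proof}

A \emph{grid} is a product of cosets of nonzero subgroups of $\Z$. Suppose that
some letters are declared \emph{marked}. A grid $G$ is \emph{isolated} in a
configuration if, on every axis-parallel line that meets $G$, the marked cells
are exactly the cells of $G$. Neighbours in $G$ are then consecutive marked
cells. Hence any condition on pairs of neighbours in $G$ is expressed by
skipping rules. So is any condition on a cell and all its neighbours in $G$,
once each marked cell stores a copy of their letters in an extra layer. These
rules do not depend on the meshes of $G$. They act on all isolated grids at
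once, and separately on each.

\section{Grids and computation zones}\label{sec.grids}

In this section we work in $\Z^2$. The cell $(u,t)$ lies in column $u$ and row
$t$, and $t$ increases upwards.

\subsection{Rulers}

Every row carries a \emph{label}, stored in a layer constant along rows. The
label consists of an arrow, $\uparrow$ or $\downarrow$, and of a type,
\emph{odd} or \emph{even}. The two types alternate from row to row.

Fix an integer $p\geq2$, not necessarily prime. A residue modulo $p^2$ is
\emph{low} if it is not a multiple of $p$, and \emph{high} if it is a nonzero
multiple of $p$. A \emph{ruler of base $p$} is a layer $g$ whose entries are
blanks or residues modulo $p^2$, subject to four rules.
\begin{itemize}
\item[(R1)] On an odd row $t$ all entries are multiples of $p$, with
$g(u+1,t)=g(u,t)+p$ and $g(u,t+2)=g(u,t)$.
\item[(R2)] On an even row, blanks being skipped, each residue is the preceding
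one plus $1$.
\item[(R3)] In a column, any two consecutive low entries are equal.
\item[(R4)] In a column, zeros being skipped, the neighbour of a high entry is
low on the side to which the arrow of its row points, and blank on the other
side.
\end{itemize}
Rule (R1) is local and the others are skipping rules; in particular (R4) asks
nothing of a neighbour that does not exist. The \emph{marks} of the ruler are
the cells with entry $1$.

Let $\nu(u)$ be the largest $k$ such that $p^k$ divides $u$, with
$\nu(0)=\infty$. For $n\geq1$, let $\omega_n(u)$ be the residue of $p^{2-n}u$
modulo $p^2$ if this number is an integer, and a blank otherwise. The sequence
$\omega_n$ has period $p^n$, and
\begin{equation}\label{eq.types}
\omega_n(u)\text{ is }
\begin{cases}
\text{zero}&\text{if }\nu(u)\geq n,\\
\text{high}&\text{if }\nu(u)=n-1,\\
\text{low}&\text{if }\nu(u)=n-2,\\
\text{blank}&\text{if }\nu(u)\leq n-3.
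\end{cases}
\end{equation}

The \emph{standard} labels and ruler are as follows (see
Figure~\ref{fig.ruler}). The type of row $t$ is the parity of $t$. Row
$t=2^{n-1}(2j+1)$ reads $\omega_n$, and its arrow is $\uparrow$ if $j$ is even
and $\downarrow$ if $j$ is odd. (This is the paperfolding sequence.) Row $0$ is
blank and has the arrow $\uparrow$.

\begin{figure}[ht]
\[
\begin{array}{cc|ccccccccccccc}
t=8&\uparrow&0&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\boxed{1}&\cdot&\cdot&\cdot\\
t=7&\downarrow&0&3&6&0&3&6&0&3&6&0&3&6&0\\
t=6&\downarrow&0&\boxed{1}&2&3&4&5&6&7&8&0&\boxed{1}&2&3\\
t=5&\uparrow&0&3&6&0&3&6&0&3&6&0&3&6&0\\
t=4&\uparrow&0&\cdot&\cdot&\boxed{1}&\cdot&\cdot&2&\cdot&\cdot&3&\cdot&\cdot&4\\
t=3&\downarrow&0&3&6&0&3&6&0&3&6&0&3&6&0\\
t=2&\uparrow&0&\boxed{1}&2&3&4&5&6&7&8&0&\boxed{1}&2&3\\
t=1&\uparrow&0&3&6&0&3&6&0&3&6&0&3&6&0
\end{array}
\]
\caption{Columns $0$ to $12$ of the standard ruler of base $3$. Dots are blanks
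and marks are boxed.}\label{fig.ruler}
\end{figure}

\begin{fact}\label{fact.standard}
For every $p\geq2$, the standard ruler satisfies \textup{(R1)--(R4)} with the
standard labels.
\end{fact}

\begin{proof}
Rules (R1) and (R2) are immediate. Column $0$ has no low or high entry. By
\eqref{eq.types}, the entries other than zero in a column $u\neq0$ lie on the
rows $2^{\nu(u)}i$ with $i\in\Z$. For $i\equiv1,2,3,0\pmod 4$ they are
respectively high with arrow $\uparrow$, equal to the low residue
$\omega_{\nu(u)+2}(u)$, high with arrow $\downarrow$, and blank. This gives
(R3) and (R4).
\end{proof}

\subsection{Description of the grids}

The labels alone define disjoint sets of rows $T_1,T_2,\dots$ as follows. Let
$T_1$ be the set of odd rows, and let $S_n=\Z\setminus(T_1\cup\dots\cup T_n)$.
A row of $S_n$ belongs to $T_{n+1}$ if the nearest row of $T_n$ below it has
the arrow $\uparrow$. Several rulers that share their labels therefore share
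the sets $T_n$. For the standard labels, $T_n=2^{n-1}+2^n\Z$.

\begin{fact}\label{fact.grid}
Consider any labels and any ruler of base $p$ over them. For each $n\geq2$, the
set $T_n$ is a coset of $2^n\Z$, and there is a coset $U_n$ of $p^n\Z$ such
that $U_n\times T_n$ is an isolated grid of marks. The standard ruler has no
marks outside these grids.
\end{fact}

We call $U_n\times T_n$ the grid of \emph{level} $n$.

\begin{proof}
We show by induction on $n\geq1$ that, for some integer $a$,
\begin{itemize}
\item[(i)] $T_n$ and $S_n$ are two cosets of $2^n\Z$;
\item[(ii)] $g(u,t)=\omega_\ell(u-a)$ whenever $t\in T_\ell$ and $\ell\leq n$;
\item[(iii)] $g(u,t)$ is blank whenever $t\in S_n$ and $\nu(u-a)\leq n-2$.
\end{itemize}
For $n=1$ this follows from (R1). Assume that it holds for $n$.

Take a column $u$ with $\nu(u-a)=n-1$. By (ii) and \eqref{eq.types}, it is zero
on $T_1,\dots,T_{n-1}$ and high on $T_n$. Between two consecutive rows of $T_n$
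lies exactly one row $t$ of $S_n$. The entry $g(u,t)$ is not zero, since (R4)
forbids two high entries to be neighbours. So (R4) leaves two possibilities:
either both arrows point towards $t$ and $g(u,t)$ is low, or both point away
from $t$ and $g(u,t)$ is blank. Hence the arrows alternate along $T_n$, and
$T_{n+1}$ consists of every second row of $S_n$. Moreover column $u$ is low on
$T_{n+1}$ and blank on $S_{n+1}$. This proves (i) and (iii) for $n+1$.

Now take a row $t\in T_{n+1}$. By (iii) it is blank outside the columns
$a+jp^{n-1}$, and we have just seen that it is low in those with $p\nmid j$. If
it were blank in one with $p\mid j$, then after skipping blanks it would
contain $2(p-1)\geq p$ low entries in succession, contrary to (R2). So (R2)
gives $g(a+jp^{n-1},t)=j+\kappa$ for all $j$ and some integer $\kappa$. As the
entry for $j=-\kappa$ is not low, $p$ divides $\kappa$. By (R3) in the column
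$j=1$, the same $\kappa$ serves for all $t\in T_{n+1}$. Replace $a$ by
$a-\kappa p^{n-1}$. Then (ii) holds for $\ell=n+1$, and the other statements
are preserved because $a$ has not changed modulo $p^n$. The induction is
complete.

For $n\geq2$, put $U_n=a+p^{n-2}+p^n\Z$, with $a$ as in (i)--(iii). By (ii),
the marks on a row of $T_n$ are exactly in the columns of $U_n$. Such a column
is zero or high on $T_1,\dots,T_{n-1}$ and blank on $S_n$, so its marks are
exactly on $T_n$. Finally, the standard ruler has no mark on $T_1$ or on row
$0$.
\end{proof}

\subsection{A Turing machine that writes on the rows}\label{sub.machine}

Let $\C$ be a finite alphabet of \emph{commands}, one of which is called
$\cwait$. Let $(w_n)_{n\geq2}$ be words over $\C$ such that $w_n$ can be
computed and written down in space $2^{O(n)}$. Our aim is to make the rows of
$T_n$ spell $w_n$ periodically.

\subsubsection*{The machine}
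Choose an integer $W\geq2$ such that a one-tape machine computes $w_n$ from $n$
within fewer than $W^n$ cells, for all $n\geq2$. Let $\TM$ be the following
deterministic machine. It starts at the left end of a blank tape of $L=W^n$
cells, whose two end cells are distinguished, and it never leaves this tape. It
finds $n$ by repeatedly dividing the length of the tape by $W$, and computes
$w_n$. It then passes over $w_n$ from left to right in a dedicated state, one
letter per step, and halts. Its \emph{output} is the scanned letter during this
pass, and $\cwait$ at all other times.

As usual, an instantaneous description of $\TM$ is a word of length $L$ over a
finite alphabet $\Delta$, in which the scanned cell also records the state.
Each symbol of the next description is a function of the symbol in the same
place and of its neighbours on the tape. We let a halted description repeat
forever. Fix a power of two $B\geq|\Delta|$. No description repeats before the
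machine halts, so the halted description is among the first $B^L$. The first
$B^L$ outputs therefore form a word $\cwait^i\,w_n\,\cwait^j$.

\subsubsection*{The zones}
Take two rulers over the same labels, of bases $2$ and $2W$, and call their
marks \emph{nodes} and \emph{walls} respectively. Each node has a flag, which
tells whether it is a \emph{first} node. The flags obey a skipping rule: on a
row, the cells that are neither nodes nor walls being skipped, a node is first
if and only if the preceding cell is a wall. On a row of $T_n$, the node in
column $u$ is thus first if and only if $[u-2^n,u)$ contains a wall. The walls
are $2^nW^n$ apart, so every $L$-th node is first, in the same columns for all
rows of $T_n$. This cuts the grid of nodes of level $n$ into vertical
\emph{zones} that are $L$ nodes wide.

\subsubsection*{The clock and the computation}
Each row $t$ holds a \emph{reset bit} and a command $c(t)\in\C$, in layers
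constant along rows. Each node holds a digit in $\{0,\dots,B-1\}$, a carry in
$\{0,1\}$ and a symbol of $\Delta$. The following conditions concern neighbours
in a grid of nodes, so they are expressed by rules (Section~\ref{sub.skip}).
\begin{itemize}
\item \textbf{Clock.} A first node has carry $1$. If a node has digit $\delta$
and carry $\varepsilon$, the node above it has digit
$(\delta+\varepsilon)\bmod B$. The overflow
$\lfloor(\delta+\varepsilon)/B\rfloor$ equals the carry of the node on its
right, unless that node is first, in which case it equals the reset bit of the
row.
\item \textbf{Run.} If the reset bit is $1$, the symbol above a node is that of
the initial description of $\TM$; it depends only on whether the node is first
in its zone, last, or neither. If the reset bit is $0$, the symbol above a node
is the one computed by $\TM$ from the symbols of that node and of its left and
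right neighbours within the zone.
\item \textbf{Output.} If a node holds the head of $\TM$, the command of its
row is the corresponding output.
\end{itemize}

\begin{fact}\label{fact.machine}
In every configuration satisfying these rules, and for every $n\geq2$, the
sequence $(c(t))_{t\in T_n}$ is the periodic repetition of a word
$w_n\,\cwait\cdots\cwait$ whose length is a power of $2$. There is such a
configuration with the standard labels.
\end{fact}

\begin{proof}
In a zone of level $n$, the digits on a row represent an integer modulo $B^L$,
with the least significant digit on the left. By \textbf{Clock}, this integer
increases by $1$ from each row of $T_n$ to the next, and the reset bit is $1$
exactly when it equals $B^L-1$. So resets occur exactly once every $B^L$ rows
of $T_n$. By \textbf{Run}, after each reset every zone displays the first $B^L$
descriptions of $\TM$. The first claim follows from \textbf{Output}.

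For the second, take the standard labels and rulers. On each level, fill all
the zones with the same periodic counter and computation, and give the rows of
$T_n$ the resulting reset bits and commands. The remaining rows contain no
node, and receive the bit $0$ and the command $\cwait$.
\end{proof}

\section{Proof of the main theorem}\label{sec.main}

\begin{theorem}[\cite{AS,DRSa}]\label{thm.main}
Let $d\geq1$ and let $\Sigma\subset\A^{\Z^d}$ be an effective subshift. There
are an SFT $X$ of dimension $d+1$ and a letter-to-letter map $\pi$ such that
\[
\Sigma=\bigl\{\pi(\xi|_{\Z^d\times\{0\}}):\xi\in X\bigr\}.
\]
That is, $\Sigma$ is a factor of a projective subaction of $X$.
\end{theorem}

Let $F$ be a recursively enumerable set of patterns defining $\Sigma$. Choose
distinct primes $p_1,\dots,p_d$ larger than $3d$, and let $P$ be their product.
We write the cells of $\Z^{d+1}$ as $(u,t)$ with $u\in\Z^d$. The
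\emph{position} of such a cell is
\[
\varphi(u,t)=u-t\one\in\Z^d.
\]

\subsection{The four layers}

The commands are $\cwait$, $\cstart$, $\ccheck$, $\cmove_k$ for $1\leq k\leq d$,
and $\cread_a$ for $a\in\A$. We superimpose four layers.
\begin{enumerate}
\item The first is a configuration $y$ over $\A$ with the local rule
$y(u+\one,t+1)=y(u,t)$. Equivalently, $y=x\circ\varphi$ for some
$x\in\A^{\Z^d}$.
\item The second consists of labels, which depend only on $t$, and of a ruler
of base $p_k$ for each $k$, which depends only on $(u_k,t)$.
\item The third depends only on $(u_1,t)$. It is the construction of
Section~\ref{sub.machine}, over the same labels, for the words $w_n$ defined in
Section~\ref{sub.programs}. It provides a command $c(t)$ for each $t$.
\item The fourth gives a bit $b(z)$ to each \emph{site} $z$, where a site is a
cell marked by all $d$ rulers of the second layer. Its rules are given in
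Section~\ref{sub.probes}.
\end{enumerate}
By Fact~\ref{fact.grid}, for each $n\geq2$ there is an isolated grid of sites
\[
G_n=U_{1,n}\times\dots\times U_{d,n}\times T_n,
\]
where $U_{k,n}$ is a coset of $p_k^n\Z$ and $T_n$ is a coset of $2^n\Z$.

\subsection{Probes}\label{sub.probes}

The \emph{successor} of a site $z=(u,t)$ of $G_n$ is the site
\[
z^+=\begin{cases}
(u+p_k^ne_k,\;t+2^n)&\text{if }c(t)=\cmove_k,\\
(u,\;t+2^n)&\text{for any command other than a move.}
\end{cases}
\]
The map $z\mapsto z^+$ is a bijection of $G_n$, and we call its orbits
\emph{probes}. Every probe visits each $t\in T_n$ once, and there
\emph{executes} the command $c(t)$. We impose the following conditions on the
bits.
\begin{itemize}
\item If $c(t)=\cstart$, then $b(z^+)=1$.
\item If $c(t)=\cread_a$ and $y(z)\neq a$, then $b(z^+)=0$.
\item In all other cases, $b(z^+)=b(z)$.
\item \textbf{Forbid.} If $c(t)=\ccheck$, then $b(z)=0$.
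\end{itemize}
Both $z$ and $z^+$ are equal or adjacent in $G_n$ to the site directly above
$z$. So these conditions are expressed by rules that do not depend on $n$
(Section~\ref{sub.skip}).

A probe of level $n$ changes its position by $v_k=p_k^ne_k-2^n\one$ when it
executes $\cmove_k$, and by $v_0=-2^n\one$ when it executes any other command.
These steps suffice to go anywhere.

\begin{fact}\label{fact.route}
For all $n\geq2$ and $m\in\Z^d$, there is a word $\route_n(m)$ of moves and
waits, of length less than $|m|+P^n$, whose execution changes the position of a
probe of level $n$ by $m$.
\end{fact}

\begin{proof}
By the Chinese remainder theorem, there is a unique integer $j$ with
$|m|\leq j<|m|+P^n$ such that $p_k^n$ divides $m_k+2^nj$ for every $k$. Put
$\alpha_k=(m_k+2^nj)/p_k^n$. Then $0\leq\alpha_k\leq3^nj/p_k^n\leq j/d$, so
$\alpha_0=j-\alpha_1-\dots-\alpha_d$ is nonnegative. The word
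\[
\route_n(m)=\cmove_1^{\alpha_1}\cdots\cmove_d^{\alpha_d}\,\cwait^{\alpha_0}
\]
has length $j$, and changes the position by
$\sum_{k=1}^d\alpha_kp_k^ne_k-2^nj\one=m$.
\end{proof}

\begin{example}
For $d=1$, $p_1=5$ and $n=2$, the steps are $v_1=21$ and $v_0=-4$. The word
$\route_2(1)=\cmove_1\,\cwait^5$ takes a probe from one letter of $x$ to the
next.
\end{example}

\subsection{Detection of forbidden patterns}\label{sub.programs}

Fix a machine that enumerates $F$, and number the patterns it lists from $0$.
Given $n\geq2$, let $2^i$ be the largest power of $2$ dividing $n$. If pattern
number $i$ is listed within $n$ steps and its support lies in $[-n,n]^d$, call
it $f_n$. Otherwise $f_n$ is undefined. Every pattern of $F$ is $f_n$ for some
$n$.

If $f_n$ is undefined, let $w_n$ be the empty word. Otherwise let
$s_1,\dots,s_r$ be the points of its support in lexicographic order, put
$s_0=0$, and let $w_n$ be the concatenation
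\[
w_n=\cstart\;\prod_{i=1}^{r}
\Bigl(\route_n(s_i-s_{i-1}-v_0)\;\cread_{f_n(s_i)}\Bigr)\;\ccheck .
\]
There are at most $(2n+1)^d$ routes, each of length less than $2n+2^n+P^n$, and
each is found by arithmetic on integers of $O(n)$ bits. So $w_n$ can be
computed and written down in space $2^{O(n)}$, as Section~\ref{sub.machine}
requires.

\begin{fact}\label{fact.detect}
Suppose that $f_n$ is defined, that $y=x\circ\varphi$, and that the bits obey
the first three conditions of Section~\ref{sub.probes}. If a probe of level $n$
begins to execute $w_n$ at position $m$, then its bit at the final $\ccheck$ is
$1$ if and only if $f_n$ appears in $x$ at position $m$.
\end{fact}

\begin{proof}
The commands $\cstart$ and $\cread_a$ change the position by $v_0$. By
Fact~\ref{fact.route} and induction on $i$, the $i$-th read is therefore
executed at position $m+s_i$, where the first layer holds $x(m+s_i)$. The bit
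is set to $1$ by $\cstart$, and remains $1$ exactly when $x(m+s_i)=f_n(s_i)$
for all $i$.
\end{proof}

\subsection{The final construction}

Let $Y$ be the set of first layers of the configurations that satisfy all the
rules above. There are finitely many rules, so by Fact~\ref{fact.skip} we have
$Y=\pi(X)$ for an SFT $X$ and a letter-to-letter map $\pi$. We claim that
\begin{equation}\label{eq.final}
Y=\{x\circ\varphi:x\in\Sigma\}.
\end{equation}
Since $\varphi(u,0)=u$, this implies Theorem~\ref{thm.main}.

\subsubsection*{Every configuration of $\Sigma$ is accepted}
Let $x\in\Sigma$ and $y=x\circ\varphi$. Take the standard labels and rulers in
the second layer, and a third layer over the same labels
(Facts~\ref{fact.standard} and~\ref{fact.machine}). Every site then lies in
exactly one grid $G_n$, so we may fill in the bits level by level. If $w_n$ is
empty, all commands of level $n$ are $\cwait$, and we set all bits of $G_n$ to
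$0$. Otherwise each probe executes $\cstart$ periodically, and the first three
conditions of Section~\ref{sub.probes} define its bits. As $f_n$ appears
nowhere in $x$, Fact~\ref{fact.detect} shows that \textbf{Forbid} holds. Hence
$y\in Y$.

\subsubsection*{Every accepted configuration comes from $\Sigma$}
Consider a configuration that satisfies all the rules, with first layer
$x\circ\varphi$. Suppose that a pattern of $F$ appears in $x$ at position $m$,
and choose $n$ such that this pattern is $f_n$. By Fact~\ref{fact.machine},
there are $t_0\in T_n$ and a power of two $N\geq2^n$ such that an execution of
$w_n$ begins at every $t\in t_0+N\Z$. The integers $N,p_1^n,\dots,p_d^n$ are
pairwise coprime, so there is an integer $t$ with
\[
t\in t_0+N\Z\qquad\text{and}\qquad m_k+t\in U_{k,n}\quad(1\leq k\leq d).
\]
The cell $(m+t\one,t)$ is then a site of $G_n$, its position is $m$, and the
probe through it begins to execute $w_n$ there. By Fact~\ref{fact.detect}, this
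probe reaches $\ccheck$ with bit $1$, which contradicts \textbf{Forbid}. Hence
$x\in\Sigma$. This proves \eqref{eq.final} and Theorem~\ref{thm.main}.\qed

\subsection{Effective subshifts as sub-actions of sofic subshifts}

The stronger form of the result, also obtained in~\cite{AS,DRSa}, follows by
straightening the diagonals.

\begin{theorem}
Let $\Sigma\subset\A^{\Z^d}$ be an effective subshift. The subshift
\[
\Sigma^{\uparrow}=\bigl\{(u,t)\mapsto x(u)\;:\;x\in\Sigma\bigr\}
\subset\A^{\Z^{d+1}}
\]
is sofic. In particular, $\Sigma$ is conjugate to the action of
$\Z^d\times\{0\}$ on a sofic subshift of dimension $d+1$.
\end{theorem}

\begin{proof}
The map $\psi(u,t)=(u+t\one,t)$ is an automorphism of $\Z^{d+1}$, so
$X'=\{\xi\circ\psi:\xi\in X\}$ is an SFT. Since $\varphi(\psi(u,t))=u$,
equation~\eqref{eq.final} gives $\pi(X')=\Sigma^{\uparrow}$. Restriction to
$\Z^d\times\{0\}$ is a homeomorphism from $\Sigma^{\uparrow}$ onto $\Sigma$
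that commutes with the action of $\Z^d$.
\end{proof}

\begin{remark}
Conversely, both operations preserve effectiveness. By compactness, the
patterns that appear in no configuration of an effective subshift can be
enumerated. A pattern is absent from a factor, or from a projective subaction,
exactly when each of its finitely many preimage patterns is absent from the
original subshift. Moreover, an effective subshift of dimension less than $d$
extends, constantly in the missing directions, to one of dimension $d$. So the
subshifts of dimension at most $d$ that the two operations produce from SFTs of
dimension $d+1$ are exactly the effective ones.
\end{remark}

\end{document}
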